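\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\titleformat*{\section}{\normalsize\bfseries}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Geometric convergence of near-best polynomial approximants of piecewise analytic functions on arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A piecewise analytic function on a rectifiable or quasiconformal arc is shown to have polynomial approximants that are within a constant factor of the best ones on the whole arc and converge geometrically away from the singularities. For general quasi-smooth arcs only the rate $e^{-n^\sigma}$, $\sigma<1$, was known. On quasiconformal arcs we characterize the attainable pointwise rates by an integral condition. We also construct a Jordan arc on which geometric convergence is impossible.
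\end{abstract}

\section{Introduction and main results}

Let $\LL\subset\mathbb C$ be a Jordan arc, and let $\LL(z,\zeta)$ denote its closed subarc with endpoints $z,\zeta$. The arc is \emph{quasi-smooth} if the length of $\LL(z,\zeta)$ is at most $C|z-\zeta|$. It is \emph{quasiconformal} if it is the image of a segment under a quasiconformal homeomorphism of $\mathbb C$, which is equivalent to $\diam\LL(z,\zeta)\le C|z-\zeta|$ (see \cite{Ri}). Thus quasi-smooth arcs are both rectifiable and quasiconformal.

Take consecutive points $z_1,\dots,z_m$ on $\LL$, where $m\ge3$ and $z_1,z_m$ are the endpoints. We call $f$ \emph{piecewise analytic}, with set of singularities $Z=\{z_2,\dots,z_{m-1}\}$, if
\[
f=f_i\quad\text{on }\LL^i:=\LL(z_i,z_{i+1}),\qquad 1\le i\le m-1,
\]
where $f_i$ is analytic in a neighborhood of $\LL^i$, and $f_i-f_{i-1}$ has a zero of finite order $\kappa_i\ge1$ at each $z_i\in Z$. Write $\|\cdot\|_E$ for the supremum norm on $E$, and put
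\[
E_n(f):=\min_{\deg P\le n}\|f-P\|_{\LL}.
\]
Throughout, $P_n$ is a polynomial of degree at most $n$. A sequence $\{P_n\}$ is \emph{near-best} if $\|f-P_n\|_\LL\le CE_n(f)$ with $C$ independent of $n$.

Near-best polynomials can converge much faster at points of analyticity than on the whole set. For $\LL=[-1,1]$, E.B.~Saff and V.~Totik \cite{ST1} obtained
\begin{equation}\label{ST}
|f(x)-P_n(x)|\le CE_n(f)\exp\bigl(-cn^\alpha\dist(x,Z)^\beta\bigr)
\end{equation}
whenever
\begin{equation}\label{range}
\alpha<1,\ \beta\ge\alpha,\qquad\text{or}\qquad\alpha=1,\ \beta>1 .
\end{equation}
For sets with interior points the answer depends on the boundary. Geometric convergence inside is possible for analytic boundaries \cite{ST2} and for convex sets \cite{K2}, while N.A.~Shirokov and V.~Totik \cite{ShT} showed that an exterior angle smaller than $\pi$ can prevent it.

The closest earlier result is due to L.~Kryvonos \cite[Theorem 1]{K1}. On a quasi-smooth arc, for every $\sigma<1$, there are near-best polynomials with $\|f-P_n\|_E=o(e^{-n^\sigma})$ on all compact sets $E\subset\LL\setminus Z$. The exponent $\sigma=1$ is reached in \cite[Theorem 2]{K1} for arcs lying in the petals of certain lemniscates. We show that it is reached on every quasi-smooth arc, and in fact on two larger classes of arcs.

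\begin{theorem}\label{T1}
Let $f$ be piecewise analytic on an arc $\LL$ that is rectifiable or quasiconformal. Then there is a near-best sequence $\{P_n\}$ such that
\[
\limsup_{n\to\infty}\|f-P_n\|_E^{1/n}<1
\]
for every compact set $E\subset\LL\setminus Z$.
\end{theorem}

The upper limit cannot be $0$ on a subarc. Otherwise, by the Bernstein--Walsh inequality, $P_n$ would converge to an entire function equal to $f$ on $\LL$.

It remains to ask how the rate deteriorates near $Z$. Let $\Psi$ map $\{|w|>1\}$ conformally onto $\Omega:=\overline{\mathbb C}\setminus\LL$ with $\Psi(\infty)=\infty$. It extends continuously to the unit circle, where each inner point $a$ of $\LL$ has two preimages $\tau_1,\tau_2$. For $0\le t\le1$ put
\[
\rho_a(t):=\max\{|\Psi(\tau_je^s)-a|:\ 0\le s\le t,\ j=1,2\}.
\]
Let $\delta_a(z)$ be the least $t\in[0,1]$ with $\rho_a(t)\ge|z-a|$, and let $\delta_a(z):=1$ if there is no such $t$. The role of the distance to $Z$ will be played by
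\[
\delta(z):=\min_{a\in Z}\delta_a(z).
\]

\begin{theorem}\label{T2}
Let $f$ be piecewise analytic on a quasiconformal arc $\LL$, and let $\varphi_n:[0,1]\to[0,n]$ be nondecreasing functions. There exist $c,C>0$ and polynomials $P_n$ with
\begin{equation}\label{pointwise}
|f(z)-P_n(z)|\le CE_n(f)\,e^{-c\varphi_n(\delta(z))},\qquad z\in\LL,\ n\ge1,
\end{equation}
if and only if
\begin{equation}\label{integral}
\sup_n\frac1n\int_{1/n}^1\frac{\varphi_n(t)}{t^2}\,dt<\infty .
\end{equation}
\end{theorem}

For $\varphi_n(t)=n^\alpha t^\beta$ with $0<\alpha\le1$ and $\beta\ge0$, condition \eqref{integral} is exactly \eqref{range}. So \eqref{ST}, with $\delta$ in place of the distance, holds on every quasiconformal arc, and the range \eqref{range} is sharp on each of them. For example, suppose that $\LL$ consists of two segments meeting at the only singularity $a$ at an angle $\theta\pi$, $0<\theta\le1$. Then $\delta(z)$ is comparable to $|z-a|^{1/\theta}$, and the factor $\exp(-cn|z-a|^\beta)$ is attainable precisely when $\beta>1/\theta$.

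Conditions of the form \eqref{integral} go back to the work of K.G.~Ivanov and V.~Totik \cite{IT} on fast decreasing polynomials on an interval. For fast decreasing polynomials at corners, see \cite{TV}.

Finally, some assumption on the arc is needed in Theorem \ref{T1}, even for much slower rates.

\begin{theorem}\label{T3}
For every sequence of positive numbers $\eps_n\to0$ there is a Jordan arc $\LL$ with the following property. If $f$ is piecewise analytic on $\LL$, then no sequence $\{P_n\}$ that is uniformly bounded on $\LL$ satisfies $\|f-P_n\|_E=O(\eps_n)$ for every compact set $E\subset\LL\setminus Z$.
\end{theorem}

To prove the positive results, we reduce to a step function and build separate polynomial cutoffs at each scale around its jump. These are combined by a recursion (Lemma \ref{glue}) in which the overshoot at one scale is absorbed by the decay at the next.

\section{Auxiliary results}

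In this section $\LL$ is an arbitrary Jordan arc. The letters $c,C$ denote positive constants, independent of $n$ and $z$, that may change from line to line. We write $x\asymp y$ if $cx\le y\le Cx$. In the constructions it suffices to treat large $n$, since best approximants can be used for the remaining ones.

Let $g:=\log|\Psi^{-1}|$ be the Green function of $\Omega$. We use the Bernstein--Walsh inequality $|P_n|\le\|P_n\|_\LL e^{ng}$, and Walsh's theorem that a continuous function on a Jordan arc is a uniform limit of polynomials \cite{W}. For an inner point $a$ put $\LL'_a:=\LL(z_1,a)$ and $\LL''_a:=\LL(a,z_m)$, and let $H_a$ be the indicator function of $\LL''_a$.

By Koebe's one-quarter theorem, the curves $\zeta(s)=\Psi(\tau_je^s)$ satisfy
\begin{equation}\label{koebe}
|\zeta'(s)|\le\frac8s\dist(\zeta(s),\LL)\le\frac8s|\zeta(s)-a|,\qquad 0<s\le1 .
\end{equation}
Consequently
\begin{equation}\label{doubling}
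\rho_a(t)\le(t/s)^8\rho_a(s),\qquad\rho_a(s)\ge cs^8,\qquad 0<s\le t\le1,
\end{equation}
where $c$ depends only on $\LL$.

The first two lemmas are in the spirit of Dzjadyk's polynomial kernels \cite{ABD}. Kernels of the form $(1-T(z))/(\zeta-z)$ are also used in \cite{APV,K1}.

\begin{lemma}\label{peak}
For $n\ge1$ and $\zeta\in\mathbb C\setminus\LL$ there is a polynomial $T_\zeta$ of degree at most $3n$, piecewise continuous in $\zeta$, such that $T_\zeta(\zeta)=1$ and $\|T_\zeta\|_\LL\le Ce^{-ng(\zeta)}$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $\zeta=\Psi(r\tau)$ with $r>1$ and $|\tau|=1$. Put
\[
p(w):=w^n\Bigl(\frac1n\sum_{k=0}^{n-1}(w/\tau)^k\Bigr)^2,\qquad
Y(z):=\frac1{2\pi i}\int_{|w|=1+1/n}\frac{p(w)\Psi'(w)}{\Psi(w)-z}\,dw .
\]
On $\LL$, the function $Y$ coincides with a linear combination $F$ of Faber polynomials, and $\deg F\le3n$. If $r\ge1+2/n$, the residue theorem gives $F(\zeta)=p(r\tau)+Y(\zeta)$.

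For $z\in\LL$, and for $z=\zeta$ when $r\ge1+2/n$, Koebe's theorem gives $|\Psi(w)-z|\ge|\Psi'(w)|/(4n)$ on the contour. By Parseval's identity, $\int|p|\,|dw|\le C/n$ over the contour. So $|Y(z)|\le C_1$ at these points, with $C_1$ absolute. Also $|p(r\tau)|\ge r^n$. We take $T_\zeta:=F/F(\zeta)$ if $r^n\ge\max(2C_1,e^2)$, and $T_\zeta:=1$ otherwise.
\end{proof}

\begin{lemma}\label{step}
For every inner point $a$ and $n\ge1$ there is a polynomial $S$ of degree at most $3n$ such that
\[
|H_a(z)-S(z)|\le C\frac{\rho_a(1/n)}{\rho_a(1/n)+|z-a|},\qquad z\in\LL,
\]
where $C$ depends only on $\LL$.
\end{lemma}

\begin{proof}
Assume $a=0$ and write $\rho:=\rho_a(1/n)$. The two curves $\Psi(\tau_je^s)$, $0\le s\le1$, cut the interior of the level line $\{g=1\}$ into two Jordan domains. One of them, $G$, contains $\LL''_a\setminus\{a\}$, and the other contains $\LL'_a\setminus\{a\}$.

Take a smooth function $0\le\chi\le1$ with $\chi=0$ for $|z|\le2\rho$, $\chi=1$ for $|z|\ge3\rho$, and $|\bar\partial\chi|\le C/\rho$. Put
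\[
S(z):=\frac1{2\pi i}\int_{\partial G}\chi(\zeta)\frac{1-T_\zeta(z)}{\zeta-z}\,d\zeta .
\]
Since $\partial G$ is piecewise smooth on the support of $\chi$, the Cauchy--Pompeiu formula applies. For $z\in\LL$ it gives
\[
H_a(z)-S(z)=(1-\chi(z))H_a(z)-\frac1\pi\int_G\frac{\bar\partial\chi(\zeta)}{\zeta-z}\,dA(\zeta)
+\frac1{2\pi i}\int_{\partial G}\frac{\chi(\zeta)T_\zeta(z)}{\zeta-z}\,d\zeta .
\]
The first two terms are bounded by $C\min(1,\rho/|z|)$. In the third, the level line contributes at most $Ce^{-n}\le C\min(1,\rho/|z|)$, by \eqref{doubling}. At a point $\zeta=\Psi(\tau_je^s)$ we have $\chi(\zeta)=0$ if $s\le1/n$, while for $s>1/n$
\[
\frac{\dist(\zeta,\LL)}{|\zeta-z|}\le\min\Bigl(1,\frac{2|\zeta|}{|z|}\Bigr)\le2(ns)^8\min\Bigl(1,\frac\rho{|z|}\Bigr).
\]
By \eqref{koebe} and Lemma \ref{peak}, the two curves therefore contribute at most
\[
C\min\Bigl(1,\frac\rho{|z|}\Bigr)\int_{1/n}^1(ns)^8e^{-ns}\frac{ds}s\le C\min\Bigl(1,\frac\rho{|z|}\Bigr).\qedhere
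\]
\end{proof}

We shall compare all errors with
\[
R_n:=\max_{z_i\in Z}\rho_{z_i}(1/n)^{\kappa_i}.
\]
On quasi-smooth arcs the order of $E_n(f)$ is known; see \cite[Chap.~5]{ABD} and \cite[Theorem 3]{K1}. We need the lower estimate without that restriction.

\begin{lemma}\label{lower}
If $f$ is piecewise analytic on a Jordan arc, then $E_n(f)\ge cR_n$.
\end{lemma}

\begin{proof}
Fix $z_i\in Z$, assume $z_i=0$, and write $\kappa:=\kappa_i$ and $\rho:=\rho_0(1/n)$. Let $q_1,q_2$ be the Taylor polynomials of degree $\kappa$ of $f_{i-1},f_i$ at $0$. Then $q_2-q_1=bz^\kappa$ with $b\ne0$. Moreover, $|f-q_1|\le C|z|^{\kappa+1}$ on $\LL'_0$ and $|f-q_2|\le C|z|^{\kappa+1}$ on $\LL''_0$.

Put $\eps:=E_n(f)\rho^{-\kappa}+\rho$. Since $\rho\to0$, it suffices to prove $\eps\ge c$ for large $n$, and we may assume $\eps\le1$. The best approximant $P_n$ satisfies
\[
|P_n-q_1|\le C\rho^\kappa(1+|z|/\rho)^{\kappa+1}\times
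\begin{cases}\eps&\text{on }\LL'_0,\\ 1&\text{on }\LL''_0.\end{cases}
\]

Choose $\zeta=\Psi(\tau_je^s)$ with $s\le1/n$ and $|\zeta|=\rho$, and let $\omega$ be the harmonic measure of $\Omega$ at $\zeta$. The preimages of $\LL'_0$ and $\LL''_0$ are the two circular arcs with endpoints $\tau_1,\tau_2$. Hence both have measure at least $1/3$ for large $n$. Beurling's projection theorem \cite[Chap.~III]{GM} gives $\omega(\{|z|\ge\lambda\rho\})\le C\lambda^{-1/2}$ for $\lambda\ge1$, so that $\int\log(1+|z|/\rho)\,d\omega\le C$.

The function $\log|P_n-q_1|-ng$ is subharmonic in $\Omega$, and $ng(\zeta)\le1$. It follows that $|P_n(\zeta)-q_1(\zeta)|\le C\eps^{1/3}\rho^\kappa$. The same bound holds for $q_2$, and therefore $|b|\le C\eps^{1/3}$.
\end{proof}

Next we reduce the problem to step functions, as is customary on an interval.

\begin{lemma}\label{reduce}
Suppose that for each $z_i\in Z$ there are polynomials $S_{i,n}$ of degree at most $n/2$ that are uniformly bounded on $\LL$ and converge geometrically to $H_{z_i}$ on each compact subset of $\LL\setminus\{z_i\}$. Then there are polynomials $P_n$ with
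\[
|f(z)-P_n(z)|\le C\sum_{z_i\in Z}|z-z_i|^{\kappa_i}|H_{z_i}(z)-S_{i,n}(z)|+Ce^{-cn},\qquad z\in\LL .
\]
\end{lemma}

\begin{proof}
By the Bernstein--Walsh theorem \cite[Chap.~IV]{W}, there are $q<1$, $B>1$ and polynomials $p_i=p_{i,\nu}$ of degree at most $\nu$ such that $|f_i-p_i|\le Cq^\nu$ in a fixed neighborhood of $\LL^i$ and $\|p_i\|_\LL\le CB^\nu$. In a fixed small disc $U_i$ about $z_i$ we then have
\[
|p_i-p_{i-1}|\le C|z-z_i|^{\kappa_i}+Cq^\nu .
\]
On $\LL\setminus U_i$ we have $|H_{z_i}-S_{i,n}|\le Ce^{-c_0n}$ for some $c_0>0$. Take $\nu:=[\eps n]$, where $0<\eps\le1/2$ and $B^\eps<e^{c_0}$, and put
\[
P_n:=p_1+\sum_{i=2}^{m-1}(p_i-p_{i-1})S_{i,n}.
\]
If each $S_{i,n}$ is replaced by $H_{z_i}$, this expression differs from $f$ by at most $Cq^\nu$ on $\LL$. Estimating $(p_i-p_{i-1})(H_{z_i}-S_{i,n})$ separately inside and outside $U_i$ proves the lemma.
\end{proof}

To sharpen a rough step function we compose it with the classical polynomials
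\[
W_k(x):=\frac1{\beta_k}\int_0^x(4t(1-t))^k\,dt,\qquad\beta_k:=\int_0^1(4t(1-t))^k\,dt,\qquad k\ge1 .
\]
Here $\deg W_k=2k+1$ and $W_k(1-x)=1-W_k(x)$. Also $\beta_k\ge1/(2k+1)$ and $\beta_k\ge ck^{-1/2}$. For complex $x,y$ we have
\begin{align}
|W_k(x)|&\le e^{-k}&&\text{if }|x|\le1/16,\label{W1}\\
|W_k(x)|&\le2e^{7\eta k}&&\text{if }\dist(x,[0,1])\le\eta,\label{W2}\\
|W_k(\tfrac12-y)|&\le Ce^{-k|y|^2/4}&&\text{if }|y|\le1/2,\ |\arg y|\le\pi/8,\label{W3}
\end{align}
with $C$ absolute. Indeed, in \eqref{W1} the left side is at most $\frac{2k+1}{16}(17/64)^k$. In \eqref{W2} it is at most $1+\eta(2k+1)e^{4\eta k}$, because $|4t(1-t)|\le(|t|+|1-t|)^2$. In \eqref{W3} it equals $\beta_k^{-1}|\int_y^{1/2}(1-4u^2)^kdu|$, and $|1-4u^2|\le e^{-|u|^2/2}$ in the sector. We integrate radially out to $|u|=1/2$ and then along the circle.

Now fix an inner point $a$, and write $\LL',\LL''$ for $\LL'_a,\LL''_a$. Let $I\supset I^*$ be subarcs containing $a$. We call polynomials $(b',b'')$ an \emph{$(\eps,M)$-pair for $(I,I^*)$} if $|b'|,|b''|\le M$ on $\LL$ and
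\begin{align*}
|b'|&\le\eps\ \text{ on }\LL'\setminus I,&|1-b'|&\le\eps\ \text{ on }I^*\cup\LL'',\\
|b''|&\le\eps\ \text{ on }\LL''\setminus I,&|1-b''|&\le\eps\ \text{ on }I^*\cup\LL'.
\end{align*}

\begin{lemma}\label{glue}
Let $I_0\supset\dots\supset I_{J+1}$ be subarcs containing $a$. For $0\le l\le J$ let $(b'_l,b''_l)$ be an $(\eps_l,M_l)$-pair for $(I_l,I_{l+1})$, where $\eps_l\le1/4$, $\sum\eps_l\le1$ and $M_l\ge1$. Let $Q$ be a polynomial with $\|H_a-Q\|_\LL\le K$, where $K\ge1$. Then there is a polynomial $S$ of degree at most $\deg Q+\sum_l(\deg b'_l+\deg b''_l)$ such that, with an absolute constant $C$,
\[
|H_a-S|\le C\times\begin{cases}
K\eps_0&\text{on }\LL\setminus I_0,\\
KM_l(\eps_0+\dots+\eps_{l+1})&\text{on }I_l\setminus I_{l+1},\ 0\le l<J,\\
M_J(\eps_0+\dots+\eps_J+|H_a-Q|)&\text{on }I_J.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $S_{J+1}:=Q$,
\[
S_l:=b'_l(1-b''_l)+b'_lb''_lS_{l+1},
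\]
and $S:=S_0$. Then also $1-S_l=1-b'_l+b'_lb''_l(1-S_{l+1})$. Use the first identity on $\LL'\setminus\{a\}$ and the second on $\LL''$. For $\Delta_l:=|H_a-S_l|$ they give
\[
\Delta_l\le\eps_l\max(1,|b'_l|)+|b'_lb''_l|\Delta_{l+1}.
\]
At each point of $\LL$, one of $|b'_l|,|b''_l|$ is at most $1+\eps_l$. Hence
\begin{align}
\Delta_l&\le(1+\eps_l)^2(\eps_l+\Delta_{l+1})&&\text{on }I_{l+1},\label{g1}\\
\Delta_l&\le2M_l(\eps_l+\Delta_{l+1})&&\text{on }\LL,\label{g2}\\
\Delta_l&\le\tfrac54\eps_l(1+\Delta_{l+1})&&\text{on }\LL\setminus I_l.\label{g3}
\end{align}
By downward induction, \eqref{g3} yields $\Delta_l\le3K\eps_l\le K$ on $\LL\setminus I_l$ for $l\le J$. This gives the first estimate. On $I_l$, iterating \eqref{g1} and then applying \eqref{g2}, we get
\[
\Delta_0\le e^2(\eps_0+\dots+\eps_{l-1}+\Delta_l)\le CM_l(\eps_0+\dots+\eps_l+\Delta_{l+1}).
\]
The other two estimates follow.
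\end{proof}

\section{Proof of Theorem \ref{T1}}

For quasiconformal arcs, the theorem is the case $\varphi_n(t)=nt^2$ of Theorem \ref{T2}, because $\delta$ is bounded away from zero on compact subsets of $\LL\setminus Z$. So let $\LL$ be rectifiable.

Call an inner point $\xi$ a \emph{tangent point} if the arc length parametrization has a nonzero derivative there. Such points are dense in $\LL$. For a tangent point $\xi$, the function
\[
u(z):=(2H_\xi(z)-1)\frac{|z-\xi|}{z-\xi}
\]
extends to a continuous unimodular function on $\LL$. By Walsh's theorem there is a polynomial $v$ with $\|u-v\|_\LL\le1/4$. Put
\[
y(z):=\frac{(z-\xi)v(z)}{3\diam\LL},\qquad B_{\xi,k}(z):=W_k\bigl(\tfrac12+y(z)\bigr).
\]
Then $y$ on $\LL''_\xi$, and $-y$ on $\LL'_\xi$, take values in the sector of \eqref{W3}. Also $|y(z)|\ge c|z-\xi|$. Therefore
\begin{equation}\label{tangent}
|H_\xi(z)-B_{\xi,k}(z)|\le C\exp(-ck|z-\xi|^2)\quad(z\in\LL),\qquad\deg B_{\xi,k}\le D_\xi k,
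\end{equation}
where $c$ and $C$ do not depend on $\xi$ or $k$, and $D_\xi$ depends only on $\xi$.

Fix $a=z_i\in Z$ and write $\kappa:=\kappa_i$. Choose subarcs $I_0\supset I_1\supset\cdots$ that contain $a$ as an inner point and shrink to $a$, with each $I_{l+1}$ lying between the endpoints of $I_l$. Choose tangent points $\xi'_l\in\LL'$ and $\xi''_l\in\LL''$ interior to the two components of $I_l\setminus I_{l+1}$. Put
\[
b'_l:=B_{\xi'_l,k_l},\qquad b''_l:=1-B_{\xi''_l,k_l},\qquad
k_l:=\Bigl[\frac{2^{-l-4}n}{\max(D_{\xi'_l},D_{\xi''_l})}\Bigr].
\]
By \eqref{tangent}, there are $\gamma_l>0$ and $n_l$ such that for $n\ge n_l$ this is an $(e^{-\gamma_ln},M)$-pair for $(I_l,I_{l+1})$. The constant $M$ is independent of $l$ and $n$. Let $J=J(n)$ tend to infinity so slowly that, for large $n$,
\[
n\ge\max_{l\le J}n_l,\qquad\sum_{l\le J}e^{-\gamma_ln}\le e^{-\sqrt n}.
\]
The degrees of the pairs with $l\le J$ add up to at most $n/4$.

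Apply Lemma \ref{step} with $[n/(12(2\kappa+1))]$ in place of $n$, and compose the resulting polynomial with $W_\kappa$. Since $W_\kappa$ vanishes at $0$, and $1-W_\kappa$ at $1$, to order $\kappa+1$, we obtain a polynomial $Q$ of degree at most $n/4$ with
\[
|H_a(z)-Q(z)|\le C\Bigl(\frac{\rho_a(1/n)}{\rho_a(1/n)+|z-a|}\Bigr)^\kappa,\qquad z\in\LL .
\]
Here we have used \eqref{doubling}. Lemma \ref{glue} now gives a polynomial $S_{i,n}$ of degree at most $n/2$ with
\[
|H_a-S_{i,n}|\le C\bigl(e^{-\sqrt n}+|H_a-Q|\bigr)\quad\text{on }\LL .
\]
In particular, $S_{i,n}$ is uniformly bounded, and $|z-a|^\kappa|H_a-S_{i,n}|\le C\rho_a(1/n)^\kappa$ by \eqref{doubling}. For each fixed $l$ and large $n$, the same lemma gives
\[
|H_a-S_{i,n}|\le C\sum_{h\le l}e^{-\gamma_hn}\quad\text{on }\LL\setminus I_l .
\]
Thus Lemma \ref{reduce} applies. Its polynomials $P_n$ converge geometrically on compact subsets of $\LL\setminus Z$ and satisfy $\|f-P_n\|_\LL\le CR_n$. By Lemma \ref{lower}, they are near-best. \qed

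\medskip
Rectifiability was used only to find points at which $u$ is continuous, accumulating at each singularity from both sides. The conclusion therefore holds for every Jordan arc with this property.

\section{Proof of Theorem \ref{T2}}

Let $\LL=F([-1,1])$, where $F$ is a quasiconformal homeomorphism of $\mathbb C$, and fix $a\in Z$. For $j=1,2$ put $\Psi_j(w):=\Psi(\tau_je^{-iw})$, $\im w\ge0$. Then $\Psi_j(0)=a$ and $g(\Psi_j(w))=\im w$.

The map $F^{-1}\circ\Psi_j$ takes a small half-disc centered at $0$ into a half-plane, and its diameter into $\mathbb R$. By reflection, $\Psi_j$ extends quasiconformally to a neighborhood of $0$. Quasiconformal maps are locally quasisymmetric with power distortion \cite[Chap.~11]{H}. This means that there are $\gamma\in(0,1]$ and a half-disc $D=\{|w|\le w_0,\ \im w\ge0\}$, $w_0<1$, such that
\begin{equation}\label{qs}
c\Bigl|\frac{w_1-w_2}{w_1-w_3}\Bigr|^{1/\gamma}\le
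\Bigl|\frac{\Psi_j(w_1)-\Psi_j(w_2)}{\Psi_j(w_1)-\Psi_j(w_3)}\Bigr|
\le C\Bigl|\frac{w_1-w_2}{w_1-w_3}\Bigr|^\gamma
\end{equation}
for all $w_1,w_2,w_3\in D$ with $0<|w_1-w_2|\le|w_1-w_3|$.

It follows that, for a sufficiently small $t_0\in(0,w_0)$,
\begin{equation}\label{scale}
\rho_\xi(s)\le C(s/t)^\gamma\rho_a(t)\qquad\text{if }0<s\le t\le t_0,\ \xi\in\LL,\ |\xi-a|\le\rho_a(t).
\end{equation}
To see this, write $\xi=\Psi_j(x_j)$ with small real $x_j$, $j=1,2$. Apply \eqref{qs} with $w_1=x_j$ and $w_2=x_j+is'$, $s'\le s$. Take $w_3=0$ if $|x_j|\ge t$, and $w_3=it$ otherwise. We also take $t_0$ so small that $|z_1-a|$ and $|z_m-a|$ exceed $\rho_a(t_0)$.

\begin{lemma}\label{multi}
There is a constant $C_0=C_0(\LL,a)\ge1$ with the following property. Let $\nu\ge1/t_0$, and let $\psi\ge0$ be nondecreasing on $[0,\infty)$ with $\int_{1/\nu}^\infty\psi(t)t^{-2}dt\le\nu$. Then there is a polynomial $S$ of degree at most $C_0\nu$ such that
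\[
|H_a(z)-S(z)|\le C_0e^{-\psi(\delta_a(z))},\qquad z\in\LL .
\]
\end{lemma}

\begin{proof}
The function
\[
\psi^*(t):=2\int_1^\infty\frac{\psi(tu)}{u^3}\,du=2t^2\int_t^\infty\frac{\psi(s)}{s^3}\,ds
\]
is nondecreasing and majorizes $\psi$, and $\psi^*(t)/t^2$ is nonincreasing. By Fubini's theorem, $\int_{1/\nu}^\infty\psi^*(t)t^{-2}dt\le2\nu$.

By \eqref{scale}, we can fix $A\ge2$ such that $\rho_a(t/A)\le\rho_a(t)/2$ for $t\le t_0$. Put $t_l:=t_0A^{-l}$ and $r_l:=\rho_a(t_l)$, and let $J$ be the largest index with $t_J\ge1/\nu$. Let $I_l$ be the maximal subarc that contains $a$ and lies in the disc $|z-a|\le r_l$. Then $\delta_a\le t_l$ on $I_l$. Define
\[
\Lambda:=\max(2A^2,t_0^{-2}),\qquad k_l:=\lceil\Lambda\psi^*(t_l)\rceil+J-l+2,\qquad\eta:=\frac1{14A^2}.
\]
For $l<J$ we have $k_{l+1}+1\le k_l\le A^2k_{l+1}$. Since $\psi^*(t_l)/t_l\le2\int_{t_l}^{2t_l}\psi^*(t)t^{-2}dt$ and $1/t_l\le\nu A^{l-J}$, we also have
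\begin{equation}\label{budget}
\sum_{l=0}^J\frac{k_l}{t_l}\le C\nu,\qquad\text{and hence}\qquad k_J\le C\nu t_J\le C .
\end{equation}

We now construct a pair for $(I_l,I_{l+1})$. Let $N$ be a large integer. As $r_{l+1}\le r_l/2$, we can choose points $\xi_1,\dots,\xi_N\in\LL'\cap(I_l\setminus I_{l+1})$ with
\[
|\xi_h-a|=r_l\Bigl(\frac12+\frac h{4N}\Bigr).
\]
Any $z$ is at distance less than $r_l/(8N)$ from at most one of them. By \eqref{scale}, there is an integer $n_l\le C(N)/t_l$ such that $\rho_{\xi_h}(1/n_l)\le r_l/N^2$ for all $h$. Let $X$ be the arithmetic mean of the polynomials given by Lemma \ref{step} for these $N$ points, with $n=n_l$. Then
\[
\Bigl\|X-\frac1N\sum_{h=1}^NH_{\xi_h}\Bigr\|_\LL\le\frac CN\le\eta,
\]
provided that $N$ is fixed large enough, depending only on $\LL$ and $a$.

The mean of the functions $H_{\xi_h}$ takes values in $[0,1]$. It equals $0$ on $\LL'\setminus I_l$ and $1$ on $I_{l+1}\cup\LL''$. Put $b'_l:=W_{k_l}(X)$, and define $b''_l$ symmetrically, using points of $\LL''$ and $1-X$ in place of $X$. By \eqref{W1} and \eqref{W2}, we obtain an $(e^{-k_l},M_l)$-pair with $M_l=2e^{7\eta k_l}$. Its degrees are at most $Ck_l/t_l$.

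Apply Lemma \ref{glue} with $Q=0$ and $K=1$. By \eqref{budget}, $\deg S\le C\nu$. We estimate the error in three regions.
\begin{itemize}
\item On $\LL\setminus I_0$ it is at most $Ce^{-k_0}$, and $k_0\ge t_0^{-2}\psi^*(t_0)\ge\psi(1)$.
\item On $I_l\setminus I_{l+1}$, $l<J$, we have $M_l\le2e^{k_{l+1}/2}$. So the error is at most $CM_le^{-k_{l+1}}\le Ce^{-k_{l+1}/2}$, and $k_{l+1}/2\ge A^2\psi^*(t_{l+1})\ge\psi(t_l)$.
\item On $I_J$ both the error and $\psi(\delta_a(z))$ are at most $C$, by \eqref{budget}.
\end{itemize}
This proves the lemma.
\end{proof}

\noindent\textbf{Sufficiency.} Assume \eqref{integral}. For each $a=z_i\in Z$, apply Lemma \ref{multi} with $\nu:=[n/(2C_0)]$ and
\[
\psi(t):=c_0\bigl(\varphi_n(\min(t,1))+\sqrt{nt}+n\min(t,1)^2\bigr).
\]
Its hypothesis holds for large $n$ if $c_0>0$ is a small constant. Because of the last term in $\psi$, the resulting polynomials $S_{i,n}$ satisfy the assumptions of Lemma \ref{reduce}. By \eqref{doubling},
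\[
|z-a|\le C\rho_a(\delta_a(z))\le C(1+n\delta_a(z))^8\rho_a(1/n).
\]
The term $\sqrt{nt}$ in $\psi$ absorbs any power of $1+n\delta_a(z)$, so
\[
|z-a|^{\kappa_i}|H_a(z)-S_{i,n}(z)|\le CR_ne^{-c_0\varphi_n(\delta(z))}.
\]
Since $\varphi_n\le n$ and $R_n\ge cn^{-C}$, Lemma \ref{reduce} gives $|f-P_n|\le CR_ne^{-c\varphi_n(\delta)}$ on $\LL$. Lemma \ref{lower} turns this into \eqref{pointwise}. Taking $\varphi_n=0$, we also see that
\begin{equation}\label{order}
E_n(f)\asymp R_n .
\end{equation}

\noindent\textbf{Necessity.} Assume \eqref{pointwise}, and let $n$ be large. Choose $a=z_i$ at which the maximum defining $R_n$ is attained. Since $Z$ is finite, all constants below can be taken independent of this choice. Assume $a=0$, and write $\kappa:=\kappa_i$ and $\rho:=\rho_a(1/n)$. By \eqref{order}, $E_n(f)\le C\rho^\kappa$.

Decreasing $w_0$, we may assume that $f_{i-1}$ and $f_i$ are analytic near $\Psi_j(D)$ and satisfy $|f_i-f_{i-1}|\asymp|z|^\kappa$ there. We may also assume that $\Psi_j([-w_0,w_0])$ lies in $\LL^{i-1}\cup\LL^i$, and that $\delta=\delta_a$ on this set.

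Let $\lambda\ge1$ be a large constant. Until it is fixed, the constants do not depend on it. For $j=1,2$ choose $s_j\in(0,w_0/8)$ with $|\Psi_j(is_j)|=\lambda\rho$, which is possible for large $n$. By \eqref{qs}, for $w\in D$,
\begin{equation}\label{size}
|\Psi_j(w)|\le C\lambda\rho(1+|w|/s_j)^{1/\gamma},\qquad
|\Psi_j(w)|\asymp\lambda\rho\ \text{ if }|w|=s_j .
\end{equation}
We claim that, for a suitable $\lambda$,
\begin{equation}\label{claim}
X_j:=\int_{2s_j}^{w_0/4}\frac{\varphi_n(\delta(\Psi_j(x)))}{x^2}\,dx\le Cn,\qquad j=1,2 .
\end{equation}

Consider the subharmonic function
\[
V:=\log\frac{|(P_n-f_{i-1})(P_n-f_i)|\circ\Psi_j}{\lambda^\kappa\rho^{2\kappa}}
\]
in $D$. On the diameter, one factor is bounded by \eqref{pointwise} and the other by $C\rho^\kappa+C|\Psi_j(x)|^\kappa$. Thus, by \eqref{size},
\[
V(x)\le C+C\log(1+|x|/s_j)-c\varphi_n(\delta(\Psi_j(x))).
\]
On the circular part of $\partial D$ we have $V\le Cn$, by the Bernstein--Walsh inequality and \eqref{doubling}.

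Let $|w|=s_j$ and $\im w>0$. The harmonic measure of the circular part at $w$ is at most $C\im w$. On the diameter, the density of harmonic measure is
\[
\frac{\im w}\pi\Bigl(\frac1{|w-x|^2}-\frac{w_0^2}{|w_0^2-xw|^2}\Bigr).
\]
This is at most the Poisson kernel of the half-plane, and it is at least $cx^{-2}\im w$ for $2s_j\le x\le w_0/4$. Hence
\begin{equation}\label{upperV}
V(w)\le C_1+(Cn-cX_j)\im w .
\end{equation}

On the image of the semicircle $|w|=s_j$ we have $|f_i-f_{i-1}|\ge c(\lambda\rho)^\kappa$. One end of this image lies on $\LL^{i-1}$, the other lies on $\LL^i$, and $|f-P_n|\le C\rho^\kappa$ at both. So, for large $\lambda$, the function $|P_n-f_{i-1}|-|P_n-f_i|$ has opposite signs at the two ends. It vanishes at some intermediate point $\Psi_j(w^*)$, where both moduli are at least $|f_i-f_{i-1}|/2$. Therefore $V(w^*)\ge\kappa\log\lambda-C$. Fix $\lambda$ so large that this exceeds $C_1$. Then \eqref{upperV} at $w^*$ gives \eqref{claim}.

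It remains to combine the two sides of the arc. By \eqref{qs}, there is a constant $B\ge1$ with the following property. If $t\le w_0/(8B)$ and $j$ is an index at which the maximum defining $\rho_a(t)$ is attained, then
\[
|\Psi_j(x)|>\rho_a(t),\quad\text{and so}\quad\delta(\Psi_j(x))\ge t,\qquad Bt\le x\le2Bt .
\]
Suppose also that $t\ge A_1/n$, where $A_1\ge1$ is a sufficiently large constant. Then \eqref{qs} and \eqref{size} give
\[
\rho_a(t)\ge cA_1^\gamma\rho\ge\max_{|x|\le2s_j}|\Psi_j(x)|,
\]
which forces $Bt>2s_j$. For such $t$, therefore, $[Bt,2Bt]\subset[2s_j,w_0/4]$ and
\[
\frac{\varphi_n(t)}t\le2B\int_{Bt}^{2Bt}\frac{\varphi_n(\delta(\Psi_j(x)))}{x^2}\,dx .
\]
Summing over the numbers $t=2^kA_1/n\le w_0/(8B)$, $k\ge0$, we obtain
\[
\sum_t\frac{\varphi_n(t)}t\le2B(X_1+X_2)\le Cn .
\]
By monotonicity, $\int_{t/2}^t\varphi_n(s)s^{-2}ds\le\varphi_n(t)/t$ and $\int_{1/n}^{A_1/n}\varphi_n(s)s^{-2}ds\le n\varphi_n(A_1/n)$. Hence the part of the integral in \eqref{integral} over $[1/n,w_0/(16B)]$ is at most $Cn$. So is the remaining part, because $\varphi_n\le n$. \qed

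\section{Proof of Theorem \ref{T3}}

The arc will be the graph $\LL=\{x+iy(x):0\le x\le1\}$ of a continuous function
\[
y(x)=\sum_{k\ge1}s_k\sin\lambda_kx,\qquad s_k>0,\qquad\sum s_k\le1 .
\]
Such an arc lies in the disc $|z|\le2$ and has logarithmic capacity at least $1/4$. Hence $g\le\log24$ for $|z|\le4$. The inequalities of Bernstein--Walsh and Cauchy then give
\begin{equation}\label{deriv}
|P_n'(z)|\le24^n\|P_n\|_\LL,\qquad|z|\le3 .
\end{equation}

Let $y_k$ denote the partial sums, with $y_0=0$, and put $\eta_0:=1$. Given $y_{k-1}$ and $\eta_{k-1}$, set
\[
s_k:=\eta_{k-1}/2,\qquad\zeta_k(x):=x+iy_{k-1}(x),\qquad
K_k:=\{\zeta_k(x)+iv:\ x\in\mathbb R,\ |v|\le s_k\}.
\]
Since $y_{k-1}$ is Lipschitz, we can make the following choices in turn:
\begin{itemize}
\item $r_k>0$ such that the band $K_k$ contains all closed discs of radius $4r_k$ centered on the curve $\zeta_k$;
\item an integer $N_k$ such that $|\zeta_k(x)-\zeta_k(\tilde x)|\le r_k$ whenever $|x-\tilde x|\le1/N_k$;
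\item $n_k\ge k$ such that $\eps_{n_k}\le k^{-2^{N_k}}$, and then $\eta_k:=\min(s_k,24^{-n_k}\eps_{n_k})$;
\item $\lambda_k$ so large that every point of $K_k$ is within $\eta_k$ of the graph of $y_k$ over $\mathbb R$.
\end{itemize}
As $\sum_{l>k}s_l\le\eta_k$, every point of $K_k$ is within $2\eta_k$ of the graph of $y$.

Suppose that $f$ and $\{P_n\}$ contradict the theorem. Take $z_i\in Z$ and a closed disc $U$ centered at $z_i$ on which $f_{i-1}$ and $f_i$ are analytic and agree only at $z_i$. Choose $x'<\operatorname{Re}z_i<x''$ so that the subarc over $[x',x'']$ lies in the interior of $U$, and its endpoints $z',z''$ are inner points of $\LL^{i-1},\LL^i$ respectively.

Let $k$ be large, and put $n:=n_k$ and $Q:=P_n-f_{i-1}$. Moving a distance at most $2\eta_k$ to a point of $\LL$ and using \eqref{deriv}, we find
\begin{align*}
|Q(z)|&\le C&&\text{if }|z-\zeta_k(x)|\le4r_k,\ x'\le x\le x'',\\
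|Q(z)|&\le C\eps_n&&\text{if }|z-\zeta_k(x')|\le r_k,
\end{align*}
with one constant $C$ independent of $k$. In the same way, $|(P_n-f_i)(\zeta_k(x''))|=O(\eps_n)$.

Divide $[x',x'']$ into $N_k$ equal parts by points $x_0,\dots,x_{N_k}$. Let $\mu_h$ be the maximum of $|Q|/C$ on the disc $|z-\zeta_k(x_h)|\le r_k$. The three circles theorem with radii $r_k,2r_k,4r_k$ gives $\mu_{h+1}\le\mu_h^{1/2}$. Hence
\[
|Q(\zeta_k(x''))|\le C\eps_n^{2^{-N_k}}\le C/k .
\]
Letting $k\to\infty$, we obtain $f_{i-1}(z'')=f_i(z'')$, contrary to the choice of $U$. \qed

\end{document}
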